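\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}

\title[Higher topological complexity of aspherical spaces: a short proof]{A short proof of the Farber--Oprea theorem on higher topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Farber and J. Oprea showed that the higher topological complexity $\tc_r(X)$ of a finite aspherical complex with fundamental group $\pi$ is the least $k$ for which the map of classifying spaces $E(\pi^r)\to E_\D(\pi^r)$ deforms equivariantly into the $k$-skeleton. We prove this by a single induction, in which one local motion planner corresponds to one dimension of the skeleton. The argument takes place in an arbitrary model of $E_\D(\pi^r)$. It needs no joins, nerves or subdivisions, and it uses neither the theorem of Schwarz nor the equivariant Whitehead theorem.
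\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a robot with configuration space $X$ which is given a list of $r\ge 2$ states and must pass through them in order. A motion of the robot is a path $\gamma:I=[0,1]\to X$, and the task which this motion performs is recorded by the map
$$p_r:X^I\to X^r,\qquad p_r(\gamma)=(\gamma(t_1),\dots,\gamma(t_r)),\qquad t_j=\frac{j-1}{r-1}.$$
Path spaces carry the compact-open topology. A {\it motion planner} on an open set $U\subset X^r$ is a continuous map $s:U\to X^I$ with $p_r(s(x))=x$ for all $x\in U$. The following invariant is due to M. Farber \cite{Far} for $r=2$ and to Yu. Rudyak \cite{Rud} in general.

\begin{definition}
The higher topological complexity $\tc_r(X)$ is the least $k$ such that $X^r$ is a union of $k+1$ open sets admitting motion planners. It is infinite when there is no such $k$.
\end{definition}

\subsection{Earlier work}\label{earlier}
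For aspherical $X$, Farber and Oprea \cite{FO} expressed $\tc_r(X)$ through classifying spaces for families of subgroups, see Theorem \ref{main} below. The case $r=2$ had been settled by Farber, Grant, Lupton and Oprea \cite{FGLO}. The existing proofs have two stages.

The first stage replaces $p_r$ by a covering of $X^r$. In \cite{FGLO}, \cite{FO} this is done through an auxiliary invariant $\tc_r^\D$, using Milnor's theorem on the homotopy type of an ANR and the classification of maps into a $K(\pi,1)$. One may instead appeal to Dold's theorem on fibre homotopy equivalences, see \cite[\S 6]{EFMO} and \cite[\S 2]{Esp}.

The second stage relates open covers to skeleta. In \cite{FGLO}, \cite{FO}, and in the extension to subgroup inclusions by B{\l}aszczyk, Carrasquel-Vera and Espinosa Baro \cite{BCE}, one applies Schwarz's theorem on fibrewise joins \cite{Sch}, identifies an infinite join as a classifying space, and combines the connectivity of the fixed point sets of finite joins with the equivariant Whitehead theorem. Capovilla, L\"oh and Moraschini \cite[\S 7]{CLM} take another route, valid for general families. They use equivariant nerves (compare \cite{LS}) in one direction, and equivariant simplicial approximation and barycentric stars in the other. Both routes then need equivariant cellular approximation to reach the skeleton. Recently Jauhari and Knudsen \cite{JK} removed the assumption that $X$ is finite.

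\subsection{}
The purpose of this note is to show that cellular approximation alone suffices, together with homotopy lifting for coverings and Urysohn's lemma. The idea is to use twice the fact that equivariant maps into a classifying space are unique up to homotopy. Applied to $E(\pi)$, it gives one motion planner on the universal cover, from which local planners on $X$ are obtained by a formula. Applied to $E_\D(\pi^r)$, it gives one homotopy along which a map can be extended over a further open set at the cost of one dimension. The theorem is stated in \S\ref{statement} and proved in \S\ref{sec:proof}. The sources of the ingredients are discussed in \S\ref{remarks}.

\section{Statement of the main result}\label{statement}

\subsection{}\label{universal}
Our terminology is that of \cite{Lue}. For a discrete group $G$, a {\it $G$-CW-complex} is a CW-complex on which $G$ acts by permuting the open cells, so that an element preserving a cell fixes it pointwise. A {\it $G$-map} is a continuous equivariant map.

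Let $\F$ be a {\it family} of subgroups of $G$, meaning that conjugates and finite intersections of members of $\F$ again lie in $\F$. A {\it classifying space} $E_\F(G)$ is a $G$-CW-complex with isotropy groups in $\F$ which has the following {\it universal property}: every $G$-CW-complex with isotropy groups in $\F$ admits a $G$-map to $E_\F(G)$, and any two such maps are $G$-homotopic. When $\F$ consists of the trivial subgroup one writes $E(G)$. Its models are the contractible free $G$-CW-complexes.

\subsection{}
Fix a group $\pi$ and an integer $r\ge2$, and put $G=\pi^r$. For $a\in\pi$ write $\bar a=(a,\dots,a)$. These elements form the diagonal subgroup $\Delta\subset G$. Let $\D$ be the smallest family containing $\Delta$ and the trivial subgroup. Every member of $\D$ lies in a conjugate of $\Delta$, that is, it fixes a point of the discrete $G$-set $G/\Delta$. The universal property provides a canonical $G$-map
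$$f:E(G)\to E_\D(G).$$

\begin{theorem}[Farber and Oprea \cite{FO}]\label{main}
Let $X$ be a finite aspherical cell complex with fundamental group $\pi$, let $r\ge 2$, and let $G=\pi^r$. For every integer $k\ge0$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\tc_r(X)\le k$;
\item[(ii)] $f$ is $G$-homotopic to a composition of $G$-maps $E(G)\to L\to E_\D(G)$, where $L$ is a $G$-CW-complex with $\dim L\le k$;
\item[(iii)] $f$ is $G$-homotopic to a map with image in the skeleton $E_\D(G)^{(k)}$.
\end{itemize}
Hence $\tc_r(X)$ is the least $k$ satisfying {\rm (ii)}, and also the least $k$ satisfying {\rm (iii)}.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{}
We quote one textbook result. For discrete groups it is obtained by applying ordinary cellular approximation in fixed point sets, one orbit of cells at a time.

\begin{theorem}[Cellular approximation, see {\cite[Chapter I, \S 3]{May}}]\label{cell}
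Every $G$-map between $G$-CW-complexes is $G$-homotopic to a cellular $G$-map. Two cellular $G$-maps which are $G$-homotopic are connected by a cellular $G$-homotopy.
\end{theorem}

Let $\rho:Y\to X$ be the universal covering. Then $q=\rho^r:Y^r\to X^r$ is a regular covering with group $G$. As $X$ is aspherical, we may take $E(\pi)=Y$ and $E(G)=Y^r$. For an open set $U\subset X^r$ put $\widetilde U=q^{-1}(U)$; every $G$-invariant open subset of $Y^r$ has this form. We also write $p_r$ for the evaluation map $Y^I\to Y^r$. It satisfies $p_r(a\gamma)=\bar a\,p_r(\gamma)$ for $a\in\pi$.

\subsection{Motion planners and cosets}
We first treat a single open set.

\begin{lemma}\label{planner}
An open set $U\subset X^r$ admits a motion planner if and only if there is a $G$-map $\lambda:\widetilde U\to G/\Delta$.
\end{lemma}

\begin{proof}
Let $s$ be a motion planner on $U$. Given $y=(y_1,\dots,y_r)\in\widetilde U$, lift the path $s(q(y))$ to a path $\gamma$ in $Y$. The points $y$ and $p_r(\gamma)$ lie in the same fibre of $q$, so
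$$y=g\,p_r(\gamma)$$
for a unique $g\in G$. Set $\lambda(y)=g\Delta$. Passing to another lift $a\gamma$ replaces $g$ by $g\bar a^{-1}$, so $\lambda$ is well defined. It is equivariant because the same $\gamma$ serves for the whole orbit of $y$. By homotopy lifting, the lift $\gamma$ starting at $y_1$ depends continuously on $y$. With this choice $g$ is locally constant, and so $\lambda$ is continuous.

For the converse, let $\pi$ act diagonally on $Y^r$. This action is free, so the $r$ projections $Y^r\to Y=E(\pi)$ are $\pi$-homotopic by the universal property. Running a $\pi$-homotopy from the $j$-th projection to the $(j+1)$-st during the time interval $[t_j,t_{j+1}]$, for $j=1,\dots,r-1$, gives a continuous map
$$\sigma:Y^r\to Y^I,\qquad p_r(\sigma(y))=y,\qquad \sigma(\bar ay)=a\,\sigma(y).$$
Given a $G$-map $\lambda$, define $S:\widetilde U\to X^I$ by
$$S(y)=\rho\circ\sigma(g^{-1}y),\qquad\text{where }\lambda(y)=g\Delta.$$
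Replacing $g$ by $g\bar a$ translates the path $\sigma(g^{-1}y)$ by $a^{-1}$ and does not change its projection to $X$. So $S$ is well defined, and it is continuous on each of the open sets $\lambda^{-1}(g\Delta)$. It is constant on $G$-orbits since $\lambda$ is equivariant, and $p_r(S(y))=q(g^{-1}y)=q(y)$. Thus $S$ descends to a motion planner on $U=\widetilde U/G$.
\end{proof}

\subsection{The inductive step}
Let $E$ be any model of $E_\D(G)$, and put $E^{(-1)}=\emptyset$.

\begin{lemma}\label{step}
Let $U\subset X^r$ be open and let $k\ge0$. There is a $G$-map $F:\widetilde U\to E^{(k)}$ if and only if $U$ is the union of two open sets $A$ and $B$ for which there are $G$-maps
$$\alpha:\widetilde A\to E^{(k-1)}\qquad\text{and}\qquad\lambda:\widetilde B\to G/\Delta.$$
\end{lemma}

\begin{proof}
Suppose that $F$ is given. Choose one cell $e$ in each orbit of open $k$-cells of $E$, together with a characteristic map $\chi_e$ and a point $\xi_e\in G/\Delta$ fixed by the stabiliser of $e$. Give the cell $ge$ the characteristic map $g\chi_e$. This is unambiguous, since the stabiliser of $e$ fixes the closure of $e$ pointwise. Now $E^{(k)}$ is covered by two invariant open subsets: the complement $V$ of the centres of the $k$-cells, and the disjoint union $W$ of the open $k$-cells. Radial projection away from the centres is a $G$-map $V\to E^{(k-1)}$. (For $k=0$ both of these sets are empty.) Sending the whole cell $ge$ to $g\xi_e$ defines a $G$-map $W\to G/\Delta$. Take $\widetilde A=F^{-1}(V)$ and $\widetilde B=F^{-1}(W)$, and compose these two maps with $F$.

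Conversely, suppose that $\alpha$ and $\lambda$ are given. The universal property and Theorem \ref{cell} provide a $G$-map $v:G/\Delta\to E^{(0)}$. The product $E\times G/\Delta$, with the diagonal action, is a $G$-CW-complex. Its isotropy groups lie in $\D$ because $\D$ is closed under intersections. Hence the two cellular $G$-maps $(z,\xi)\mapsto z$ and $(z,\xi)\mapsto v(\xi)$ from this product to $E$ are $G$-homotopic. By Theorem \ref{cell} there is a cellular $G$-homotopy
$$h:E\times G/\Delta\times I\to E,\qquad h(z,\xi,0)=z,\qquad h(z,\xi,1)=v(\xi).$$
Being cellular, $h$ maps $E^{(k-1)}\times G/\Delta\times I$ into $E^{(k)}$.

The sets $U\setminus B$ and $U\setminus A$ are disjoint and closed in the metrisable space $U$. Choose a continuous function $u:U\to\mathbb R$ equal to $-1$ on the first and to $2$ on the second, and put $\tau=u\circ q$. Then $\tau(y)\le1$ implies $y\in\widetilde A$, and $\tau(y)\ge0$ implies $y\in\widetilde B$. We may therefore define
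$$F(y)=\begin{cases}
\alpha(y)&\text{if }\tau(y)\le0,\\
h(\alpha(y),\lambda(y),\tau(y))&\text{if }0\le\tau(y)\le1,\\
v(\lambda(y))&\text{if }\tau(y)\ge1.
\end{cases}$$
The three formulas are $G$-maps into $E^{(k)}$, defined on closed invariant subsets of $\widetilde U$, and they agree on the overlaps. So $F$ is the required $G$-map.
\end{proof}

\subsection{End of the proof}
We claim that for every $k\ge-1$ and every open set $U\subset X^r$:
\begin{quote}
{\it $U$ is a union of $k+1$ open sets admitting motion planners if and only if there is a $G$-map $\widetilde U\to E^{(k)}$.}
\end{quote}
For $k=-1$ both conditions say that $U$ is empty. The passage from $k-1$ to $k$ is Lemma \ref{step}, with the induction hypothesis applied to $A$ and Lemma \ref{planner} applied to $B$.

Taking $U=X^r$, we find that (i) holds exactly when there is a $G$-map $E(G)\to E^{(k)}$. Viewed as a map into $E$, any such map is $G$-homotopic to $f$ by the universal property, so (i) implies (iii). Condition (iii) gives (ii) with $L=E^{(k)}$. Finally, if (ii) holds, replace $L\to E$ by a cellular $G$-map. The composition $E(G)\to L\to E$ then lands in $E^{(k)}$, and (i) follows. \qed

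\section{Remarks on the proof}\label{remarks}

\subsection{}
Lemma \ref{planner} implies that $\tc_r(X)$ is the genus of the $G$-space $Y^r$ with respect to the orbit $G/\Delta$. This equality is due to Espinosa Baro \cite{Esp}, and the coset $\lambda(y)$ is an equivariant form of the map $X^I\to Y^r/\Delta$ of \cite[\S 6]{EFMO}. Equivariant motion planning on the universal cover also appears in \cite{FGLO2}. Here the formula for $S$ does the work of the first stage described in \S\ref{earlier}, and nothing has to be known about the homotopy type or the fundamental group of $U$.

In Lemma \ref{step}, removing the centres of the top cells is the device from the classical proof that $\cat\le\dim$, see \cite{CLOT}. Patching by a real function is the usual way to prove subadditivity of a genus, see \cite{Sch}, \cite{Bar}. There the patched map takes values in a join, which in the present problem must afterwards be compared with the skeleton. Patching along $h$ keeps the map inside $E$. For this reason we never have to construct a model of $E_\D(G)$ or to compute the connectivity of a fixed point set.

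\subsection{Infinite complexes}
Finiteness of $X$ served only to ensure that $X^r$ and $Y^r$ are CW-complexes and that Urysohn's lemma holds in open subsets of $X^r$. For an arbitrary aspherical CW-complex $X$, work with compactly generated spaces as in \cite{JK}. The products are then CW-complexes, and their open subsets are compactly generated. These subsets are also normal, since CW-complexes are perfectly normal \cite[Chapter II, \S 4]{LW}. The proof in \S\ref{sec:proof} therefore applies unchanged, and it also yields the extension of Theorem \ref{main} to all discrete groups obtained in \cite{JK}.

\begin{thebibliography}{99}

\bibitem{Bar} T. Bartsch, {\it Topological methods for variational problems with symmetries}, Lecture Notes in Math. 1560, Springer, 1993.

\bibitem{BCE} Z. B{\l}aszczyk, J. G. Carrasquel-Vera and A. Espinosa Baro, {\it On the sectional category of subgroup inclusions and Adamson cohomology theory}, J. Pure Appl. Algebra 226 (2022); arXiv:2012.11912.

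\bibitem{CLM} P. Capovilla, C. L\"oh and M. Moraschini, {\it Amenable category and complexity}, Algebr. Geom. Topol. 22 (2022); arXiv:2012.00612.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, {\it Lusternik--Schnirelmann category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem{Esp} A. Espinosa Baro, {\it Sectional category of subgroup inclusions and sequential topological complexities of aspherical spaces as $\mathcal A$-genus}, arXiv:2502.06670.

\bibitem{EFMO} A. Espinosa Baro, M. Farber, S. Mescher and J. Oprea, {\it Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, arXiv:2312.01124.

\bibitem{Far} M. Farber, {\it Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, {\it Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. 19 (2019), 2023--2059.

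\bibitem{FGLO2} M. Farber, M. Grant, G. Lupton and J. Oprea, {\it An upper bound for topological complexity}, Topology Appl. 255 (2019), 109--125.

\bibitem{FO} M. Farber and J. Oprea, {\it Higher topological complexity of aspherical spaces}, Topology Appl. 258 (2019), 142--160.

\bibitem{JK} E. Jauhari and B. Knudsen, {\it Motion planning invariants and families of subgroups}, arXiv:2609.30579.

\bibitem{LS} C. L\"oh and R. Sauer, {\it Bounded cohomology of amenable covers via classifying spaces}, arXiv:1910.11716.

\bibitem{Lue} W. L\"uck, {\it Survey on classifying spaces for families of subgroups}, in: Infinite groups: geometric, combinatorial and dynamical aspects, Progr. Math. 248, Birkh\"auser, 2005, 269--322.

\bibitem{LW} A. T. Lundell and S. Weingram, {\it The topology of CW complexes}, Van Nostrand Reinhold, 1969.

\bibitem{May} J. P. May, {\it Equivariant homotopy and cohomology theory}, CBMS Regional Conf. Ser. in Math. 91, Amer. Math. Soc., 1996.

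\bibitem{Rud} Yu. B. Rudyak, {\it On higher analogs of topological complexity}, Topology Appl. 157 (2010), 916--920.

\bibitem{Sch} A. S. Schwarz, {\it The genus of a fiber space}, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

\end{thebibliography}

\end{document}
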